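\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\abb}[1]{\textsc{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mx}{\mathit{mx}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\lift}{\mathrm{lift}}
\newcommand{\family}[1]{\mbox{\sf #1}}
\newcommand{\TT}{\family{TT}}
\newcommand{\REGT}{\family{REGT}}
\newcommand{\VIPTT}{\family{V$_k$I-PTT}}
\newcommand{\VIPTA}{\family{V$_k$I-PTA}}
\newcommand{\VIdPTA}{\family{V$_k$I-dPTA}}
\newcommand{\smallpar}[1]{\smallskip\noindent{\bf #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

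\begin{document}

\title{Decomposition and Typechecking of\\
       Tree Transducers with Visible and Invisible Pebbles\\
       by Cutting the Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Engelfriet, Hoogeboom, and Samwel proved that a tree transducer with $k$
visible pebbles and an unbounded stack of invisible pebbles is a composition
of $k+2$ tree-walking transducers. They concluded that it can be typechecked
in $(k+3)$-fold exponential time, and that the corresponding automata
recognize exactly the regular tree languages. We give a short, self-contained
proof of these results, with the same bounds. When the stack is cut above each
visible pebble, the observable pebbles are exactly the tops of the resulting
blocks. Hence visible pebbles need no construction of their own: one operation
on trees, applied $k+1$ times, removes all pebbles. Inverse type inference for
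the remaining transducers comes down to merging lists.
\end{abstract}

\tableofcontents

\section{Introduction}

The pebble tree transducer of Milo, Suciu, and Vianu~\cite{MSV} is a model of
XML transformation that can be typechecked: it is decidable whether all inputs
from one regular tree language yield only outputs in another. Engelfriet,
Hoogeboom, and Samwel~\cite{EHS} extended its stack of at most $k$
``visible'' pebbles with arbitrarily many ``invisible'' ones, which can be
seen only while they are on top. Their transducer is called the
\abb{v$_k$i-ptt}, and the version without any pebbles is called the \abb{tt}.

The central result of~\cite{EHS} is that every \abb{v$_k$i-ptt} can be turned,
in polynomial time, into a composition of $k+2$ \abb{tt}'s (Theorem~5 there).
It has two principal consequences. Inverse type inference and typechecking
take $(k+2)$-fold and $(k+3)$-fold exponential time (Theorem~8 there), and the
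automata with these pebbles accept exactly the regular tree languages
(Theorem~11 there). We prove all three statements
(Theorems~\ref{thm:decomp}, \ref{thm:typecheck}, and~\ref{thm:regt}).

The proof in~\cite{EHS} has three ingredients. The first, and longest,
removes one visible pebble. Following Engelfriet and Maneth~\cite{EM}, it
attaches folded copies of the input tree to the nodes of that tree. It then
builds a new pebble transducer that undoes the folding, stores the removed
pebble in its state, and marks its place in the stack with an auxiliary
pebble. The second ingredient removes the invisible pebbles by means of a
``tree of trees''. Each of these two has its own preprocessor, its own
simulation, and its own case analysis. The third ingredient is the
exponential bound on inverse type inference for \abb{tt}'s, which is quoted
from Engelfriet~\cite{Eng} and rests on work of Bartha~\cite{Bar}.

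We dispense with the first ingredient, because of the following observation.
\begin{quote}
\emph{Cut the stack just above each visible pebble. Then a pebble is
observable if and only if it is the top of its block.}
\end{quote}
So the transducer has $k+1$ nested stacks, and it uses each of them as a stack
of invisible pebbles. One such stack can be absorbed into the input: the pairs
(head position, stack) on a tree $t$ form a tree $\hat t$, in which every
instruction is a single move (Lemma~\ref{lem:local}). Since $\hat t$ is again
a tree, this can be repeated. After $k+1$ repetitions the given transducer
has become a \abb{tt} with the same states, and it runs step for step as
before (Lemma~\ref{lem:cut}). No intermediate pebble transducers are
constructed. For the third ingredient we give a direct proof
(Lemma~\ref{lem:inverse}). A successful computation is certified by a list of
claims, each implied by earlier ones, and a tree grammar can guess such a list
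piece by piece. Nothing is assumed beyond textbook facts on regular tree
languages.

Several of the ideas are older. The tree $\hat t$ is the tree of trees
of~\cite[Lemma~4]{EHS}, defined here by saying what its nodes are. The folding
that it contains implicitly goes back to~\cite{MSV,EM}. It is also a close
relative of Muchnik's iteration of a structure~\cite{Wal,CW}. Iterated
pushdown storage is a classical tool for compositions of
transducers~\cite{EV}, and Nguyen~\cite{Ngu} suggests that its tree-walking
variant characterizes compositions of deterministic \abb{tt}'s with regular
tests. Exponential translations of two-way alternating automata into one-way
nondeterministic automata are well known~\cite{Var,GO}, and certifying the
absence of circular dependencies by local linear orders is familiar from
attribute grammars~\cite{Kas}. Thus only the brevity of
Lemma~\ref{lem:inverse} is claimed here. What we have not found in the
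literature is the cutting argument of Lemma~\ref{lem:cut}. Recently,
regularity has been proved for a more general stack model on strings
\cite{CLO}, by way of higher-order transducers~\cite{DNP}. That route uses
heavier tools, and it is not aimed at the decomposition or at the above
bounds.

\section{Preliminaries}

\smallpar{Trees}
We write $[m,n]$ for $\{m,\dots,n\}$ and $\epsilon$ for the empty string.
Relations are composed from left to right. The largest rank in a ranked
alphabet $\Sigma$ is $\mx_\Sigma$; as in~\cite{EHS}, ranks are written in
unary. The set of finite trees over $\Sigma$ is $T_\Sigma$. Infinite trees
occur as an auxiliary notion in Section~\ref{sec:decomp}. A tree $t$ has node
set $N(t)$ and root $\rt_t$. The $i$-th child of $u$ is $ui$, and its
\emph{child number} is $i$. The root has child number~$0$ and depth~$0$.

\smallpar{Grammars}
A \emph{regular tree grammar} $G$ has rules $X\to\sigma(X_1,\dots,X_m)$ with
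$m=\rank(\sigma)$, and a set of initial nonterminals. Its language is $L(G)$,
and $\REGT$ is the class of these languages. We use the following standard
facts~\cite{GS}. Every regular tree language is recognized by a deterministic
bottom-up automaton. A grammar can be complemented in exponential time, by the
subset construction. Whether $L(G_1)\cap L(G_2)$ is empty can be decided in
polynomial time. Polynomials are called $0$-fold exponential, and $2^g$ is
$(n+1)$-fold exponential if $g$ is $n$-fold exponential.

\section{Automata and Transducers}

We recall the model of~\cite{EHS}.

\smallpar{Situations}
Let $C$ be a finite set of colours. A \emph{situation} on a tree $t$ is a pair
$\tup{v,\pi}$, where $v\in N(t)$ is the \emph{head} and
$\pi\in(N(t)\times C)^*$ is the \emph{stack} of pebbles, with its top at the
right. \emph{Instructions} are partial functions on situations. The
\emph{moves} $\stay$, $\up$, and $\down_i$ keep the stack and take the head to
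$v$, to its parent, and to $vi$, respectively. For $c\in C$, the instruction
$\drop_c$ takes $\tup{v,\pi}$ to $\tup{v,\pi(v,c)}$, and $\lift_c$ is its
inverse. In particular, a pebble can be lifted only when it is on top and lies
under the head.

Now let each colour be declared either visible or invisible, and let $k\geq0$.
A situation is \emph{legal} if it has at most $k$ visible pebbles, no two of
the same colour. An instruction is \emph{allowed} in a legal situation if its
result is defined and legal. A pebble is \emph{observable} if it is visible or
is the top of the stack.

\smallpar{Transducers}
A \abb{v$_k$i-ptt} $\cM$ has ranked input and output alphabets $\Sigma$
and~$\Delta$, colours as above, a finite set $Q$ of states, some of them
initial, and finitely many rules of the forms
\[
\tup{q,\sigma,j,b}\to\tup{q',\alpha}
\qquad\text{and}\qquad
\tup{q,\sigma,j,b}\to\delta(\tup{q_1,\stay},\dots,\tup{q_m,\stay}),
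\]
where $\alpha$ is an instruction and $\delta\in\Delta$ has rank $m$. A move
$\alpha$ must be possible at a node with label $\sigma$ and child number $j$.
A \emph{configuration} $\tup{q,x}$ consists of a state and a legal situation.
The above rules are \emph{relevant} to it if the head of $x$ has label
$\sigma$ and child number $j$, and $b$ is the set of colours of the observable
pebbles under the head. The first rule then rewrites $\tup{q,x}$ to
$\tup{q',\alpha(x)}$, provided that $\alpha$ is allowed in $x$. The second, an
\emph{output rule}, rewrites it to $\delta(\tup{q_1,x},\dots,\tup{q_m,x})$.
The set $\tau_\cM(t)$ consists of all trees in $T_\Delta$ that can be obtained
in finitely many steps from a configuration $\tup{q_0,\tup{\rt_t,\epsilon}}$
with $q_0$ initial. This makes sense for infinite $t$ too, but the
\emph{transduction} $\tau_\cM\subseteq T_\Sigma\times T_\Delta$ concerns
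finite inputs only.

A \abb{tt} is a transducer without colours. For a \abb{tt} we omit $b$ and the
stack. We permit arbitrary moves in its output rules; each of them abbreviates
a stay-instruction followed by a move from a fresh state. The two classes of
transductions are $\VIPTT$ and $\TT$.

\smallpar{Automata}
A \abb{v$_k$i-pta} has final states in place of output rules. It accepts $t$
if it can reach a final state from an initial configuration on $t$. It is
deterministic if it has one initial state, no rules for final states, and at
most one rule for each left-hand side. The classes of accepted languages are
$\VIPTA$ and, in the deterministic case, $\VIdPTA$.

\section{Decomposition}\label{sec:decomp}

Throughout this section the colour set $C$ is that of the transducer to be
decomposed. We first arrange the situations on a tree into a tree. Visibility
plays no role in this step, and \emph{all} situations are taken, legal or not.

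\smallpar{The tree of situations}
Let $s$ be a finite or infinite tree over $\Sigma$. The \emph{anchor} of a
situation is the position of its top pebble, or $\rt_s$ if its stack is empty.
The \emph{view} of the situation is the tuple
\[
a=(\sigma,j,\gamma,\beta),
\]
where $\sigma$ and $j$ are the label and child number of the head, $\gamma$ is
the colour of the top pebble ($\epsilon$ if there is none), and $\beta$ is the
first move on the shortest path from the head to the anchor ($\stay$ if they
coincide).

The \emph{forward instructions} of $a$ are all $\drop_c$, together with the
moves other than $\stay$ and $\beta$ that are possible for $\sigma$ and $j$.
We list them in some fixed order as $\alpha_1,\dots,\alpha_n$. The
\emph{backward instruction} of $a$ is $\beta$ if $\beta\neq\stay$, and
$\lift_\gamma$ if $\beta=\stay$ and $\gamma\neq\epsilon$. The only situation
without a backward instruction is $\tup{\rt_s,\epsilon}$.

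Since $s$ is a tree, the forward moves are exactly the moves that lead away
from the anchor. Hence $y$ results from $x$ by a forward instruction if and
only if $x$ results from $y$ by its backward instruction. A backward
instruction either shortens the stack, or keeps it and brings the head closer
to the anchor. So backward instructions lead from every situation to
$\tup{\rt_s,\epsilon}$. It follows that the situations on $s$ are the nodes of
a tree $\hat s$ with root $\tup{\rt_s,\epsilon}$, in which a situation $x$ is
labelled by its view and has the children $\alpha_1(x),\dots,\alpha_n(x)$.
This is a tree over the finite alphabet $\hat\Sigma$ of all tuples $a$ as
above, where $a$ has rank~$n$.

\begin{lemma}\label{lem:local}
There is a partial map $(\alpha,a)\mapsto\alpha^a$, from instructions and
views to moves, such that the following holds. If $x$ has view $a$ and
$\alpha(x)$ is defined, then the move $\alpha^a$ leads from $x$ to $\alpha(x)$
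in $\hat s$.
\end{lemma}

\begin{proof}
An instruction that is defined on $x$ is $\stay$, or the backward instruction
of $a$, or its $i$-th forward instruction for some $i$. Let $\alpha^a$ be
$\stay$, $\up$, or $\down_i$, accordingly.
\end{proof}

\smallpar{Cutting the stack}
For $t\in T_\Sigma$ we define $t_0=t$ and $t_{i+1}=\widehat{t_i}$. Similarly,
$\Sigma_0=\Sigma$ and $\Sigma_{i+1}=\widehat{\Sigma_i}$. The idea is to store
the $i$-th block of the stack as a stack of pebbles on $t_i$. The label of a
node of $t_{k+1}$ then shows the top of every block, which is all that the
transducer needs to know.

\begin{lemma}\label{lem:cut}
Fix $k\geq0$. From a \abb{v$_k$i-ptt} $\cM$ one can compute in polynomial time
a \abb{tt} $\cM'$ over $\Sigma_{k+1}$, with the same states, such that
$\tau_{\cM'}(t_{k+1})=\tau_\cM(t)$ for all $t\in T_\Sigma$.
\end{lemma}

\begin{proof}
Let $x=\tup{v,\pi}$ be a legal situation on $t$ with $\ell$ visible pebbles.
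Cut $\pi$ just above each visible pebble, and pad with empty blocks, to get
\[
\pi=\pi_0\pi_1\cdots\pi_k.
\]
Thus $\pi_0,\dots,\pi_{\ell-1}$ end with the visible pebbles, $\pi_\ell$ is the
possibly empty remainder, and all later blocks are empty. Define injections
$e_i\colon N(t)\to N(t_i)$ by
\[
e_0(u)=u \qquad\text{and}\qquad e_{i+1}(u)=\tup{e_i(u),\,e_i(\pi_i)},
\]
where $e_i(\pi_i)$ is $\pi_i$ with every pebble $(w,c)$ replaced by
$(e_i(w),c)$. Let $x_i=e_i(v)$, and let $a_i$ be the label of $x_i$. We call
$x_{k+1}$ the \emph{code} of $x$. The code of $\tup{\rt_t,\epsilon}$ is the
root of $t_{k+1}$.

\emph{The label of the code determines which rules apply.} We have
$a_{i+1}=(a_i,j_i,\gamma_i,\beta_i)$, so $a_{k+1}$ contains all these tuples.
Here $a_0$ and $j_0$ are the label and child number of $v$, and $\gamma_i$ is
the top colour of $\pi_i$. As $e_i$ is injective, the top pebble of a nonempty
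block $\pi_i$ lies on $v$ if and only if $\beta_i=\stay$. The observable
pebbles are the tops of the nonempty blocks, so the colours observed at $v$
form the set
\[
b=\{\gamma_i\mid i\in[0,k],\ \gamma_i\neq\epsilon,\ \beta_i=\stay\}.
\]
This settles relevance. The visible colours in use are the visible
$\gamma_i$'s, which gives $\ell$ and tells which drops are allowed. The top of
$\pi$ is the top of the last nonempty block, which tells which lift is
allowed.

\emph{Every allowed instruction $\alpha$ is one move of the code.} Let $r=0$ if
$\alpha$ is a move, let $r=\ell$ if it is a drop, and let $\pi_r$ be the last
nonempty block if it is a lift. Use primes for the objects that belong to
$x'=\alpha(x)$. A move changes no block, and hence no $e_i$. A drop or lift
changes only the block $\pi_r$, and hence none of $e_0,\dots,e_r$; moreover,
the blocks after $\pi_r$ are empty both before and after it. In either case,
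\[
x'_{r+1}=\alpha(x_{r+1})
\qquad\text{and}\qquad
e'_i(\pi'_i)=e_i(\pi_i)\ \text{ for all } i\in[r+1,k].
\]
By the first equation and Lemma~\ref{lem:local}, the move $\alpha^{a_{r+1}}$
leads from $x_{r+1}$ to $x'_{r+1}$ in $t_{r+1}$. Suppose that a move $\mu$
leads from $x_i$ to $x'_i$ in $t_i$, where $i\in[r+1,k]$. By the second
equation, $\mu$ takes the situation $x_{i+1}$ to the situation $x'_{i+1}$.
Hence $\mu^{a_{i+1}}$ leads from $x_{i+1}$ to $x'_{i+1}$ in $t_{i+1}$. By
induction, the move
\[
\bar\alpha=(\cdots(\alpha^{a_{r+1}})^{a_{r+2}}\cdots)^{a_{k+1}}
\]
leads from the code of $x$ to the code of $x'$. It depends only on $\alpha$
and $a_{k+1}$.

Now $\cM'$ gets the states and initial states of $\cM$. For each
$a\in\Sigma_{k+1}$, read off $a_0$, $j_0$, and $b$ as above. For each rule
$\tup{q,a_0,j_0,b}\to\zeta$ of $\cM$ and each child number $j$, give $\cM'$
the rule $\tup{q,a,j}\to\zeta'$. Here $\zeta'=\zeta$ for an output rule, and
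$\zeta'=\tup{q',\bar\alpha}$ if $\zeta=\tup{q',\alpha}$ and $a$ shows that
$\alpha$ is allowed. No other rules are added, and we omit a rule if
$\bar\alpha$ is undefined or impossible for $a$ and $j$, which does not happen
at a code. The steps of $\cM'$ from $\tup{q,x_{k+1}}$ are then exactly the
steps of $\cM$ from $\tup{q,x}$, with every situation replaced by its code. So
the two transducers have the same outputs.

Finally, $\hat\Sigma$ has
$\#\Sigma\cdot(\mx_\Sigma+1)(\#C+1)(\mx_\Sigma+2)$ symbols, of rank at most
$\mx_\Sigma+1+\#C$. Hence, for fixed $k$, both $\Sigma_{k+1}$ and $\cM'$ can
be computed in polynomial time.
\end{proof}

\smallpar{Finite prefixes}
It remains to generate a large enough finite part of $t_{k+1}$. Let $\bot$ be
a new symbol of rank~$0$. An \emph{$n$-prefix} of a tree is a finite tree
obtained from it by replacing some subtrees, rooted at depth at least $n$, by
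$\bot$. A \emph{prefix} is a $0$-prefix.

\begin{lemma}\label{lem:prefix}
From $\Sigma$ and $C$ one can compute in polynomial time a \abb{tt} $\cN$ with
the following properties. On a prefix of $s$, every output of $\cN$ is a
prefix of $\hat s$. On an $n$-prefix of $s$, some output of $\cN$ is an
$n$-prefix of $\hat s$.
\end{lemma}

\begin{proof}
The states are the pairs $(\gamma,\beta)$, and $(\epsilon,\stay)$ is initial.
In every state, and at every node, $\cN$ may output $\bot$. Besides that, for
each $a=(\sigma,j,\gamma,\beta)$ in $\hat\Sigma$, with forward instructions
$\alpha_1,\dots,\alpha_m$, it has the rule
\[
\tup{(\gamma,\beta),\sigma,j}\to a(\xi_1,\dots,\xi_m),
\qquad
\xi_i=
\begin{cases}
\tup{(\gamma,\down_j),\up} & \text{if }\alpha_i=\up,\\
\tup{(\gamma,\up),\down_h} & \text{if }\alpha_i=\down_h,\\
\tup{(c,\stay),\stay} & \text{if }\alpha_i=\drop_c.
\end{cases}
\]
By induction on the depth of a node $x$ of $\hat s$, the copy of $\cN$ that is
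about to produce $x$ stands at the head of $x$, and its state consists of the
last two components of the view of $x$. So it outputs either $\bot$ or the
label of $x$, and it is forced to output $\bot$ only when it reads $\bot$. If
$x$ has depth less than $n$ in $\hat s$, then its head has depth less than $n$
in $s$. Hence, on an $n$-prefix, $\cN$ can postpone $\bot$ until depth $n$.
\end{proof}

\begin{theorem}\label{thm:decomp}
Let $k\geq0$. Then $\VIPTT\subseteq\TT^{k+2}$, and for fixed $k$ the $k+2$
transducers can be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $\cM$ and $\cM'$ be as in Lemma~\ref{lem:cut}. Add $\bot$ to the input
alphabet of $\cM'$, without rules for it. For $i\in[0,k]$ let $\cN_i$ be the
\abb{tt} of Lemma~\ref{lem:prefix} for $\Sigma_i$, with $\cN_0$ restricted to
inputs without $\bot$. A tree $t\in T_\Sigma$ is an $n$-prefix of itself for
every $n$. So $\tau_{\cN_0}\circ\cdots\circ\tau_{\cN_k}$ maps $t$ only to
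prefixes of $t_{k+1}$, and among these there is an $n$-prefix for every $n$.

A successful computation of $\cM'$ on a prefix never visits $\bot$, so it is
also a computation on $t_{k+1}$. Conversely, a successful computation on
$t_{k+1}$ visits finitely many nodes, so it is a computation on every
$n$-prefix with $n$ large enough. By Lemma~\ref{lem:cut},
$\tau_\cM=\tau_{\cN_0}\circ\cdots\circ\tau_{\cN_k}\circ\tau_{\cM'}$.
\end{proof}

If $k\geq1$ and there are no invisible colours, then $\pi_k$ is always empty
and $t_k$ can be used in place of $t_{k+1}$. The same proof then gives the
decomposition into $k+1$ \abb{tt}'s of~\cite[Theorem~10]{EM}, in the
nondeterministic case.

\section{Typechecking}

Let $\cM$ be a transducer, and let $G_{\rm in}$ and $G_{\rm out}$ be regular
tree grammars. \emph{Inverse type inference} is the task of computing a grammar
for $\tau_\cM^{-1}(L(G_{\rm out}))$, the set of inputs that have some output
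in $L(G_{\rm out})$. \emph{Typechecking} is the task of deciding whether
$\tau_\cM(L(G_{\rm in}))\subseteq L(G_{\rm out})$. We first treat a single
\abb{tt}, for which the result is due to~\cite{Bar,Eng}. Pairing states with
nonterminals is the product construction of~\cite{MSV}.

\begin{lemma}\label{lem:inverse}
From a \abb{tt} $\cM$ and a regular tree grammar $G$ one can compute in
exponential time a regular tree grammar $H$ with
$L(H)=\tau_\cM^{-1}(L(G))$.
\end{lemma}

\begin{proof}
A \emph{claim at} a node $u$ of an input tree $t$ is a triple $(q,X,u)$. It
asserts that $\cM$, started at $u$ in state $q$, can output a tree that $G$
derives from the nonterminal $X$. Let $u$ have label $\sigma$ and child number
$j$. We say that $(q,X,u)$ \emph{follows from}
\begin{itemize}
\item the claim $(q',X,\alpha(u))$, if $\tup{q,\sigma,j}\to\tup{q',\alpha}$ is
a rule of $\cM$;
\item the claims $(q_1,X_1,u),\dots,(q_m,X_m,u)$, if $\cM$ has the rule\\
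$\tup{q,\sigma,j}\to\delta(\tup{q_1,\stay},\dots,\tup{q_m,\stay})$ and $G$ has
the rule $X\to\delta(X_1,\dots,X_m)$.
\end{itemize}
Induction on computations shows that the true claims form the least set closed
under these inferences. In this proof a \emph{list} never has repetitions. Then
$t\in\tau_\cM^{-1}(L(G))$ if and only if there is a list of claims in which
each entry follows from earlier entries, and which contains a \emph{goal},
i.e., a claim $(q,X,\rt_t)$ with $q$ and $X$ initial. Call such a list a
\emph{certificate}.

The \emph{star} of $u$ consists of $u$ and its neighbours. A \emph{local list}
for $u$ is a list of claims at nodes of its star, in which each claim at $u$
itself follows from earlier entries. We show that $t$ has a certificate if and
only if one can choose a local list $w_u$ for every node $u$ such that
\begin{enumerate}
\item[(1)] the list of the root contains a goal, and
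\item[(2)] for every child $v$ of every node $u$, the lists $w_u$ and $w_v$
have the same restriction to the claims at $u$ and $v$.
\end{enumerate}
Given a certificate, take its restrictions to the stars. Conversely, given the
$w_u$, we merge them in pre-order into a list $W$, starting with the list of
the root. The invariant is that $W$ consists of claims in the stars treated so
far, and restricts to $w_u$ on each of them. Let $v$ be the next node and $u$
its parent. The star of $v$ meets the earlier stars in exactly $\{u,v\}$.
By~(2), the lists $W$ and $w_v$ have the same restriction $z_1\cdots z_n$ to
these two nodes. Write
\[
W=A_0z_1A_1\cdots z_nA_n
\qquad\text{and}\qquad
w_v=B_0z_1B_1\cdots z_nB_n,
\]
and replace $W$ by $A_0B_0z_1A_1B_1\cdots z_nA_nB_n$. This preserves the
invariant. At the end, every claim in $W$ at a node $u$ follows from earlier
entries, because it does so in $w_u$. So $W$ is a certificate.

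The grammar $H$ guesses the local lists. To make them independent of $t$, name
each node in the star of $u$ by the move that leads to it from $u$. Whether a
list is local then depends only on the label $\sigma$ and the child number $j$
of~$u$. For a local list $w$, let $w^0$ be its restriction to the names $\up$
and $\stay$. For $i\geq1$, let $w^i$ be its restriction to $\stay$ and
$\down_i$, with these renamed to $\up$ and $\stay$, respectively. For all
$\sigma$ and $j$, and every local list $w$ for them, $H$ has the rule
\[
(j,w^0)\to\sigma\bigl((1,w^1),\dots,(m,w^m)\bigr),
\qquad\text{where } m=\rank(\sigma).
\]
A nonterminal $(j,z)$ is initial if $j=0$ and $z$ contains some $(q,X,\stay)$
with $q$ and $X$ initial. A derivation of $t$ in $H$ is precisely a choice of
local lists that satisfies (1) and~(2).

The number $p$ of triples (state, nonterminal, move) is polynomial, and there
are at most $(p+1)^p$ lists of them. So $H$ can be computed in exponential
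time.
\end{proof}

\begin{theorem}\label{thm:typecheck}
Fix $k\geq0$. For \abb{v$_k$i-ptt}'s, inverse type inference takes
$(k+2)$-fold exponential time, and typechecking takes $(k+3)$-fold exponential
time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:inverse} to the $k+2$ transducers of
Theorem~\ref{thm:decomp}, from the last to the first. Each application costs
one exponential. To typecheck, first complement $G_{\rm out}$, which costs one
more. Then infer the inverse image of that complement, and test whether it is
disjoint from $L(G_{\rm in})$.
\end{proof}

\section{Regular Tree Languages}

The characterization of the automata now follows as in~\cite{EHS}. We include
the argument, whose second half is Lemma~10 of that paper.

\begin{theorem}\label{thm:regt}
The classes $\VIPTA$, $\VIdPTA$, and $\REGT$ coincide, for every $k\geq0$.
\end{theorem}

\begin{proof}
Let an automaton output a symbol $\delta$ of rank~$0$ whenever it is in a final
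state. Its language is the inverse image of $\{\delta\}$ under the resulting
transducer, and so it is regular by Theorem~\ref{thm:typecheck}.

Conversely, take a deterministic bottom-up automaton. We compute its state at
a node $u$ recursively, using sequences of at most $\mx_\Sigma$ states as
invisible colours. First drop the empty sequence on $u$. While the sequence on
the top pebble has length $i$ less than the rank of the label of $u$, go to
child $i+1$ and evaluate it. Return to $u$ with the result in the finite
control, and append it to the sequence by a lift and a drop. When the sequence
is complete, lift the pebble and apply the bottom-up transition. By induction,
this procedure ends at $u$ with the correct state and with the stack as it
found it. Run it at the root, and accept if the result is a final state. This
is a deterministic automaton without visible pebbles.
\end{proof}

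\section{Conclusion}

One operation, $s\mapsto\hat s$, accounts for both kinds of pebbles. The
exponent $k+2$ has a direct meaning: it counts the $k+1$ blocks of the stack
and the transducer itself. The first $k+1$ transducers in the decomposition
depend only on the input alphabet and the colours, and the last one is the
given transducer with its tests and instructions translated.

All our preprocessors choose nondeterministically where to stop. In~\cite{EHS}
the first $k$ of them are total and deterministic. This plays no part in the
three theorems proved here, but it is used in~\cite[Section~15]{EHS} to
decompose deterministic transducers into deterministic \abb{tt}'s. We have not
reproved that further result, nor have we addressed the question, raised
in~\cite{EHS}, whether the exponent $k+2$ can be lowered.

\end{document}
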